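\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{VT}{Vanishing Theorem}
\newtheorem*{ST}{Sharpness Theorem}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title[String operations are trivial through degree $2g$]
{Genus $g$ String Operations are Trivial through Degree $2g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that homology classes of degree at most $2g$ of a genus $g$ mapping class group give trivial string operations, and that the bound $2g$ is optimal. For $g\ge2$ this holds over every field, in the closed and open-closed string topology of every closed oriented manifold of dimension at least three. It also holds in the string topology of classifying spaces of connected groups. Tamanoi proved such a vanishing in the stable range, which ends near degree $2g/3$. We replace homological stability by the acyclicity of a complex of words.
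\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected oriented smooth manifold of dimension $d$, with free loop space $LM$. Let $\Gamma_{g,p+q}$ be the mapping class group of a connected genus $g$ surface with $p\ge0$ incoming and $q\ge1$ outgoing boundary circles. Extending the work of Chas and Sullivan \cite{CS}, Godin \cite{Go} constructed string operations
\begin{equation}\label{operation}
\mu: H_k(B\Gamma_{g,p+q})\otimes H_*(LM^p)\longrightarrow H_{*+k-d(2g+p+q-2)}(LM^q).
\end{equation}
Chataur and Menichi \cite{CM} constructed analogous operations, for $p,q\ge1$, on $H^*(LX)$ when $X$ is simply connected and $H_*(\Omega X)$ is finite dimensional over a field. Our coefficient ring $R$ is always $\mathbb Z$ or a field.

Tamanoi \cite{T2} proved that in both theories the image of the genus stabilization map acts trivially. By Harer--Ivanov stability, all operations with $k\le(g-1)/2$ therefore vanish. The stability theorems of Boldsen \cite{Bo} and Randal-Williams \cite{RW} extend this to about $k\le2g/3$. We go through the unstable range up to the first nontrivial operation.

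\begin{VT}[\textbf{Closed String Topology Case}]
Let $g\ge1$.

\textup{(I)} Let $d\ge2$. The operation \eqref{operation} is trivial in each of the following cases.

\textup{(i)} $k\le 2g+q-2$.

\textup{(ii)} $k\le2g$, provided that $d\ge3$, that $R$ is a field or $\chi(M)=0$, and that $g\ge2$ or $\pi_1(M)$ is finite.

\textup{(iii)} $k\delta<(2g+q-2)d$, where $\delta\ge1$ and the universal cover of $M$ is homotopy equivalent to a complex of dimension at most $\delta$.

\textup{(II)} Let $R$ be a field, and let $X$ be simply connected with $H_*(\Omega X)$ finite dimensional and different from $R$. Then every class in $H_k(B\Gamma_{g,p+q})$ with $k\le2g$ acts trivially on $H^*(LX)$.
\end{VT}

In (iii) one may take $\delta=d-1$ whenever $\pi_1(M)$ is infinite, which gives a range of slope greater than $2$. In general, however, the bound $2g$ cannot be raised.

\begin{ST}
For every $g\ge1$ and every odd $d\ge3$, some class in $H_{2g+1}(B\Gamma_{g,(2g+2)+1};\mathbb Q)$ acts nontrivially on $H_*(LS^d;\mathbb Q)$.
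\end{ST}

Next consider open-closed string topology with $M$ as the only $D$-brane. For a cobordism $S$ with $f$ completely free boundary circles, the operations are parametrized by $H_*(\Gamma(S);\mathrm{sgn}^{d})$, where $\mathrm{sgn}$ is the sign of the permutation of these circles \cite{Go,T2}.

\begin{VT}[\textbf{Open-Closed String Topology Case}]
Let $S$ be connected of genus $g\ge1$, with $f$ completely free boundary circles and $q\ge1$ boundary circles that contain an outgoing string. Then part \textup{(I)} holds for the operations associated to $H_k(\Gamma(S);\mathrm{sgn}^d)$, with $q+f$ in place of $q$.
\end{VT}

We do not treat $M=S^1$. In the single degree $k=2g$ with one output, we also do not settle $M=S^2$, genus one with infinite $\pi_1(M)$, or integral coefficients with $\chi(M)\neq0$, except where (iii) applies.

The proof records the word in which the outgoing boundary of a fat graph runs through the edges of the incoming circles. The complex of all words is acyclic, and every word of dimension at most $2g+1$ has genus at most $g$. It follows that homology in degrees $\le2g$ is carried by graphs with a cycle that uses no incoming edge (Theorem \ref{surjective}). Such a cycle contributes a factor $\chi(M)$. When $\chi(M)\ne0$, we reduce instead to the vanishing of a product of two cohomology classes. That product is zero unless $M$ is a simply connected homology sphere, a case which we compute directly.

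Our diagrams are a weighted variant of Klamt's looped diagrams \cite{Kl}. The acyclicity of the complex of words is a several-circle version of the contractibility of the symmetric crossed simplicial group \cite{FL}. For the related complex of Sullivan diagrams, Wahl and Westerland \cite{WW} proved a vanishing result for stable classes, and Boes and Egas Santander \cite{BE} proved connectivity results. Cap products with Thom classes over a space of diagrams are used in \cite{DPR}.

The paper is organized as follows. Section 2 writes string operations as cap products and identifies their leading terms. Section 3 contains the combinatorics. Sections 4 and 5 prove parts (I) and (II), and section 6 deduces the open-closed case. In the last section we compute an operation of degree $2g+1$.

\section{String operations and admissible fat graphs}\label{setup}

Let $S$ be connected of genus $g\ge1$, with $p\ge1$ incoming, $q\ge1$ outgoing and $f\ge0$ free circles. Put
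\[
\nu=2g+q+f-1,\qquad n=-\chi(S)=\nu+p-1 .
\]
The case $p=0$ reduces to $p=1$: sew a pair of pants to an output and feed the unit into the new input. Write $\chi=\chi(M)$, and let $\omega\in H^d(M)$ be the orientation class, so that $\chi\omega$ is the Euler class.

\subsection*{Diagrams}
A \emph{frame} $\Pi$ is a disjoint union of $p$ numbered oriented polygons, each with a base vertex and at least one edge. Its vertex set is denoted by $L$, and its \emph{dimension} is $m=|L|-p$. Its faces are obtained by collapsing edges, keeping at least one in each polygon. The edges of a polygon are linearly ordered from the base vertex, so frames are the cells of a $p$-fold semi-simplicial set.

A \emph{diagram} is a frame with the following data:
\begin{itemize}
\item a partition of $L$ into $r$ \emph{blocks}, such that the graph $\overline\Pi$ obtained by identifying each block to a point is connected;
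\item $q$ based closed edge paths in $\overline\Pi$, the \emph{outputs}, which follow the orientation and together use each edge at most once (exactly once if $f=0$);
\item an integer \emph{weight} $b_C\ge0$ for each block $C$, such that
\end{itemize}
\begin{equation}\label{dimension}
m=\nu+r-1-\textstyle\sum_C b_C .
\end{equation}
An edge joining different blocks is a \emph{wall}. Collapsing a wall merges two blocks and adds their weights. Collapsing any other edge raises the weight of its block by one. Thus diagrams form a $p$-fold semi-simplicial set $\cD$. We also regard such a set as a category, with arrows from cells to their faces.

Let $\cF$ be Godin's category of admissible fat graphs of type $S$, with vertices of any valence. Its morphisms collapse forests, and $|\cF|\simeq B\Gamma(S)$ \cite{Go,Eg}. The incoming boundary of $G\in\cF$ is an embedded frame $\Pi$. Let $G'$ be $G$ with the open edges of $\Pi$ removed. The components of $G'$ divide $L$ into blocks, which we weight by first Betti numbers. Together with the outgoing boundary cycles, this defines a functor $D:\cF\to\cD$.

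\subsection*{Cap products}
Let $I$ be a category with a functor $\sigma\mapsto\Pi_\sigma$ to frames. An arrow $a:\sigma\to\sigma'$ gives a diagonal embedding $M^{L_{\sigma'}}\subset M^{L_\sigma}$. By \emph{supports} on $I$ we mean partial diagonals $N_\sigma\subset M^{L_\sigma}$, given by partitions of $L_\sigma$, such that $N_a:=N_\sigma\cap M^{L_{\sigma'}}$ lies in $N_{\sigma'}$. On $\cF$ and $\cD$ we use the partition into blocks. The singular cochain complexes
\[
T_\sigma=C^*(M^{L_\sigma},M^{L_\sigma}-N_\sigma)
\]
form a covariant functor on $I$. We write $H_*(I;T)$ for the homology of its homotopy colimit, and $\Delta_\sigma$ for the Thom class of $N_\sigma$.

Let $P_\sigma$ be the space of maps $\Pi_\sigma\to M$ given by a Moore path on each edge. Then $P_{\sigma'}\subset P_\sigma$, and concatenation gives compatible equivalences $P_\sigma\simeq LM^p$. Let $Z_\sigma$ and $Z_a$ be the preimages of $N_\sigma$ and $N_a$. The cap product gives maps $T_\sigma\otimes C_*(P_{\sigma'})\to C_*(Z_a)$, natural in the arrow $a$. For strict naturality, replace $Z_a$ by the homotopy equivalent neighborhood on which the parts of the partition have diameter $<\varepsilon$, and use only simplices on which each vertex moves by $<\varepsilon/3$. The homotopy colimit over the twisted arrow category gives a pairing
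\[
H_*(I;T)\otimes H_*(LM^p)\longrightarrow H_*(\hocolim Z),\qquad \kappa\otimes x\longmapsto\kappa\cdot x .
\]
Composing with the outputs $Z\to LM^q$, we obtain the \emph{action} of $\kappa$. The pairing is natural in $I$ and under enlargement of supports. If $N_a=N_{\sigma'}$ for all $a$, then by excision $H_*(I;T)$ is a module over $H^*(\hocolim N)$, and the pairing is linear over this ring.

Godin's umkehr map is a Pontrjagin--Thom collapse, coherent over $\cF$, onto the loops which extend to $G$ by a constant on each component of $G'$. This condition involves only the values on $L$. Pulling back the Thom class of her virtual normal bundle gives the following form of the operation, which we take as its definition. There is a class
\[
\tau\in H^{nd}\bigl(\hocolim_{\cF}M^L,\ \hocolim_{\cF}(M^L-N);\ \mathrm{sgn}^d\bigr),
\]
and $\mu(z\otimes x)$ is the image of $(z\times x)\cap\tau$ under the outputs. The excess bundle of a component $C$ of $G'$ is $H^1(C)\otimes TM$. Hence $\tau$ restricts on a single graph to
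\begin{equation}\label{excess}
\tau_0(G)=\pm\Delta_G\prod_C(\chi\omega_C)^{b_C}\in H^{nd}(T_G),
\end{equation}
where $\omega_C$ is $\omega$ on the factor $C$ of $N_G=M^r$, and the sign is $+$ for even $d$. We use nothing else about $\tau$.

\subsection*{Leading terms}
Truncating $T$ gives a natural spectral sequence
\[
E^2=H_m(I;H^i(T))\Longrightarrow H_{m-i}(I;T),
\]
with an increasing filtration $F_m$ on its target. A \emph{leading term} of a class in $F_m$ is an element of $E^2$ representing it modulo $F_{m-1}$.

\begin{proposition}\label{leading}
For $z\in H_k(\Gamma(S);\mathrm{sgn}^d)$, the operation $\mu(z\otimes-)$ is the action of
\[
\kappa(z)=D_*(z\cap\tau)\in F_kH_{k-nd}(\cD;T),
\]
which has leading term $D_*(z\cap\tau_0)$. In this total degree, $F_{k-s}/F_{k-s-1}$ is a subquotient of
\begin{equation}\label{count}
\bigoplus_{\dim\sigma=k-s}H_j(N_\sigma),\qquad j=s+(k-s-\nu+1)d .
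\end{equation}
\end{proposition}

\begin{proof}
The first claim is associativity of cap products. The second follows from the cellular chain complex of $\cD$ and the duality $H^i(T_\sigma)\cong H_{(m+p)d-i}(N_\sigma)$.
\end{proof}

\section{Complexes of words and diagrams}

Let $\cW$ be the $p$-fold semi-simplicial set of frames equipped with $q$ words in the edges, each edge occurring at most once (exactly once if $f=0$). By \eqref{dimension}, the diagrams with one block form a copy of the $\nu$-skeleton $\cW^{(\nu)}\subset\cD$. We orient cells by ordering their edges. Then collapsing an edge is a contraction, and inserting one is an exterior multiplication.

\begin{lemma}\label{acyclic}
$\cW$ has the homology of a point.
\end{lemma}

\begin{proof}
Enlarge the chain complex by allowing the only remaining edge of the first polygon to be deleted. Inserting a new edge at the start of the first polygon and of the first word contracts the enlarged complex. The added generators span a subcomplex, which is a shifted copy of the complex for $p-1$ polygons. So the homology is independent of $p$, and for $p=0$ there is a single generator.
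\end{proof}

To \emph{double} an edge is to subdivide it into two, both in the frame and in the outputs.

\begin{proposition}\label{connectivity}
We have $H_k(\cD)=0$ for $0<k<\nu$, and the map
\[
\varphi:C_{\nu+1}(\cW)\longrightarrow H_\nu(\cD),\qquad \varphi(\lambda)=[\partial\lambda],
\]
is onto.
\end{proposition}

\begin{proof}
By Lemma \ref{acyclic} it suffices to show that $H_k(\cD,\cW^{(\nu)})=0$ for $k\le\nu$. Filter by the number $r\ge2$ of blocks. In a graded piece, walls are never collapsed. The differential there is a sum of anticommuting differentials $d_C$, where $d_C$ collapses edges with both ends in $C$ and raises $b_C$.

Since $\overline\Pi$ is connected, some wall starts in $C$. If $b_C>0$, let $s_C$ double the first such wall, put the new vertex in $C$, and lower $b_C$ by one. Then $d_Cs_C+s_Cd_C=1$ where $b_C>0$, and $s_C$ anticommutes with $d_{C'}$ for $C'\ne C$. So the graded piece is quasi-isomorphic to its subcomplex of $d_C$-cycles with $b_C=0$, and the other $s_{C'}$ preserve this subcomplex. Repeating for each block, we reach a subcomplex in which all weights vanish. By \eqref{dimension}, it lies in degree $\nu+r-1>\nu$.
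\end{proof}

For the rest of this section let $q=1$ and $f=0$, so that $\nu=2g$. A cell of $\cW$ is now a single word. Identify the end of each letter with the start of the cyclically next letter, and call the resulting classes of vertices \emph{regions}. A partition makes the word a closed path exactly when its blocks are unions of regions.

To a word we associate a connected fat graph, with one vertex for each polygon, one further vertex, and one edge for each letter. The cyclic orders are those of the polygons and the reverse of the word. Its boundary cycles correspond to the regions. If its genus is $h$, then
\begin{equation}\label{genus}
m=2h-1+\#\{\text{regions}\}.
\end{equation}
The words of genus at most $h$ form a subcomplex $\cW_h$. Let $\cF_\infty\subset\cF$ be the full subcategory of graphs $G$ for which $G'$ is not a forest. The next theorem takes the place of homological stability.

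\begin{theorem}\label{surjective}
The map $H_k(\cF_\infty)\to H_k(\cF)=H_k(B\Gamma_{g,p+1})$ is onto for $k\le2g$.
\end{theorem}

\begin{proof}
Let $W:\cF\to\cW$ record the outgoing word. The arcs in $S$ dual to the edges of $\Pi$ cut $S$ into thickenings of the components of $G'$. When the boundary circles are shrunk to points, these arcs form the fat graph of $W(G)$. Thus $W(G)$ has genus at most $g$, with equality exactly when $G'$ is a forest.

The functor $W$ is precofibred, because collapsing the prescribed edges of $\Pi$ lifts each face map. Its fibre over a word of genus $g$ is contractible. Indeed, let $G^+$ be obtained from $G$ by joining the forest to each vertex of $\Pi$, and to the outgoing base point, through a new edge. Collapsing the new edges gives $G$. Collapsing the old trees gives a graph $G_0$ that depends only on the word. The zigzag $G\leftarrow G^+\to G_0$ is natural. The spectral sequence of $W$ now gives
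\[
H_*(\cF,\cF_\infty)\cong H_*(\cW_g,\cW_{g-1}).
\]
So $H_k(\cF)\to H_k(\cF,\cF_\infty)$ factors through $H_k(\cW_g)$. By \eqref{genus}, $\cW_g$ contains the $(2g+1)$-skeleton of $\cW$, and hence $H_k(\cW_g)=0$ for $0<k\le2g$. For $k=0$ the relative group vanishes, again by \eqref{genus}.
\end{proof}

\begin{lemma}\label{generation}
$H_\nu(\cD)$ is generated by the classes $\varphi(\lambda)$, where $\lambda$ is obtained by doubling two different edges of a word of dimension $\nu-1$.
\end{lemma}

\begin{proof}
We work modulo $\ker\varphi$, which contains all boundaries. Consider diagrams with two blocks $A,B$, ignoring weights. Write their differential as $d_A+d_B+d_w$, where $d_w$ collapses walls. Let $v$ be a chain of dimension $\nu+2$ with $d_Av=0$. Then $d_Bv$, with weights zero, is a chain of $\cD$ with boundary $d_wd_Bv=\partial\,\overline{d_Bv}$, where the bar forgets the blocks. So $\varphi(\overline{d_Bv})=0$. Since $\partial\bar v=\overline{d_Bv}+d_wv$, we get
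\begin{equation}\label{relation}
\varphi(d_wv)=0 .
\end{equation}

Let $\lambda$ be a word of dimension $\nu+1$. It has at least two regions by \eqref{genus}. Divide them into two blocks, and choose a wall $e$ from $A$ to $B$. Let $s^A$ insert an edge just before $e$, with new vertex in $A$. Let $s^B$ insert one just after $e$, with new vertex in $B$. Apply \eqref{relation} to
\[
v=d_As^As^B\lambda=s^B\lambda+s^As^Bd_A\lambda .
\]
One term of $d_wv$ is $\pm\lambda$, and all the others contain a doubled edge at the place of $e$. So we may assume that $\lambda=s_1\sigma$, where $s_1$ doubles an edge $e_1$ of a word $\sigma$ of dimension $\nu$.

By \eqref{genus}, $\sigma$ has an odd number of regions. If it has only one, use
\[
\partial(s_1s_1\sigma)=\pm s_1\sigma+\sum_{e\ne e_1}\pm s_1\bigl(s_1(\sigma/e)\bigr).
\]
In the word $s_1(\sigma/e)$ of dimension $\nu$, the new vertex is a region by itself, so there are at least three regions. We may therefore assume that $\sigma$ has at least three regions.

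Now repeat the previous reduction, taking for $B$ a region of $\sigma$ that contains neither end of $e_1$. The two halves of $e_1$ are not walls, and the terms of $d_A\lambda$ which collapse them cancel. Hence in all the resulting words $e_1$ is still doubled, and so is a second edge.
\end{proof}

\section{Vanishing theorem for closed string topology (I)}\label{closed}

We allow free circles, so (i) reads $k<\nu$ and (iii) reads $k\delta<(\nu-1)d$.

\begin{proof}[Proof of \textup{(i)}]
For $k\le\nu-2$, all the indices $j$ in \eqref{count} are negative, so $\kappa(z)=0$. For $k=\nu-1\ge1$ they are negative when $s>0$, and it suffices to show that the leading term vanishes.

If $d$ is even, \eqref{excess} defines a map from the constant system on $\cD$ to $H^{nd}(T)$. The leading term is then the image of $D_*z\in H_{\nu-1}(\cD)=0$. If $d$ is odd, then $\chi=0$, and $\tau_0$ takes values in a subsystem supported on diagrams with all weights zero. These have dimension at least $\nu$.
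\end{proof}

When $q=1$ and $f=0$, the partitions into regions define supports on $\cW$. They contain the supports given by blocks. So there is a map $H_*(\cD;T)\to H_*(\cW;T)$ which preserves filtrations and actions.

Let $B_\sigma\to M^{L_\sigma}$ be the covering whose fibre is the set of homotopy classes of paths along the edges of $\Pi_\sigma$. It is natural in $\sigma$, and $P_\sigma\to M^{L_\sigma}$ factors through it. Let $\widetilde M$ be the universal cover of $M$.

\begin{lemma}\label{cover}
Let $\delta$ be as in \textup{(iii)}, and let $I=\cD$ or $\cW$. If $i>pd+m\delta$, then $F_mH_{m-i}(I;T)$ acts trivially.
\end{lemma}

\begin{proof}
Consider the fibration over $M^{L_\sigma}$ whose fibre consists of a base point for each output, together with Moore paths bridging the gaps before, between and after its letters. Let $\mathcal C_\sigma$ be the local system of chain complexes of its fibres. Concatenating paths when a letter is deleted makes $C^*(B_\sigma;\mathcal C_\sigma)$ a functor of $\sigma$. It acts by cap product, since a point of $P_\sigma$ and bridging paths determine a point of $LM^q$. Constant paths give a section over $N_\sigma$, and hence a map $T_\sigma\to C^*(B_\sigma;\mathcal C_\sigma)$ through which the action of $T$ factors.

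Forgetting all but the base vertices makes $B_\sigma$ a bundle over a covering of $M^p$, with fibre $\widetilde M^{\dim\sigma}$. Since $\mathcal C_\sigma$ lies in nonnegative homological degrees, $C^*(B_\sigma;\mathcal C_\sigma)$ has no cohomology above degree $pd+\delta\dim\sigma$. We have $i-s>pd+(m-s)\delta$ for all $s\ge0$, so $F_m$ vanishes in total degree $m-i$ for the new functor.
\end{proof}

Taking $m=k$ and $i=nd$ proves (iii).

By (i), it remains to prove (ii) for $q=1$, $f=0$ and $k=\nu=2g$. We assume this, and the hypotheses of (ii), for the rest of the section. First we show that only the leading term matters.

\begin{lemma}\label{lower}
$F_{\nu-1}H_{\nu-nd}(\cW;T)$ acts trivially.
\end{lemma}

\begin{proof}
If $\pi_1(M)$ is infinite, then $\widetilde M$ is an open manifold and we may take $\delta=d-1$. Lemma \ref{cover} applies with $m=\nu-1$ and $i=nd-1$, because $\nu>2$.

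Let $\pi_1(M)$ be finite. The action factors through $\widetilde T_\sigma=C^*(B_\sigma,B_\sigma-\widetilde N_\sigma)$, where $\widetilde N_\sigma$ is the preimage of $N_\sigma$. As $d\ge3$, the count \eqref{count} gives $F_{\nu-2}=0$ for $\widetilde T$. So it suffices to show that $H^{nd-1}(T_\sigma)\to H^{nd-1}(\widetilde T_\sigma)$ is zero when $\dim\sigma=\nu-1$.

Such a word has $r\ge2$ regions by \eqref{genus}, and the map is the pull-back from $H^{rd-1}(M^r)$ to $\widetilde N_\sigma$. The source is spanned by products with one factor in $H^{d-1}(M)$ and at least one factor $\omega$. Such a product is the Gysin image of a class on $\mathrm{pt}\times M^{r-1}$. The graph obtained by identifying each region to a point is connected, so the preimage of $\mathrm{pt}\times M^{r-1}$ is a disjoint union of copies of $\widetilde M^{r-1}$. The class dies there, because $H^{d-1}(\widetilde M)=H_1(\widetilde M)=0$.
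\end{proof}

\begin{proof}[Proof of \textup{(ii)} when $\chi=0$ in $R$]
By Theorem \ref{surjective}, $z$ comes from $\cF_\infty$, on which $\tau_0=0$ by \eqref{excess}. So the leading term of $\kappa(z)$ vanishes, and Lemma \ref{lower} applies.
\end{proof}

From now on $R$ is a field in which $\chi\ne0$. In particular $d$ is even. Homology spheres are understood over $R$. Let $\zeta\in H^{d-1}(LM)$ be the integral over $S^1$ of the pull-back of the diagonal class under
\[
S^1\times LM\longrightarrow M\times M,\qquad (t,\gamma)\longmapsto(\gamma(0),\gamma(t)).
\]
Let $\zeta_1,\zeta_2\in H^*(LM\times_MLM)$ be its two pull-backs.

\begin{lemma}\label{zeta}
Unless $M$ is a simply connected homology sphere, $\zeta_1\zeta_2=0$.
\end{lemma}

\begin{proof}
Regard $H^*(LM)$ as an algebra over $A=H^*(M)$. Integrating over $S^1$ the pull-back under $(t,\gamma)\mapsto\gamma(t)$ gives a derivation $\xi:A\to H^*(LM)$. On the component $L_0M$ of contractible loops, $\xi$ is also defined for classes with local coefficients.

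We start with two facts in the spirit of \cite{Got,T1}. Put $\pi=\pi_1(M)$, and let $\widetilde\Delta$ be the class of the diagonal $M\subset\widetilde M\times_\pi\widetilde M$. Lifting a loop gives maps $\gamma\mapsto[\tilde\gamma(0),\tilde\gamma(t)]$ for $0\le t\le1$. At $t=0$ the class $\widetilde\Delta$ pulls back to $\chi\omega$. At $t=1$ it pulls back to zero outside $L_0M$. So $\omega$ vanishes outside $L_0M$, and by rotating loops so does $\xi(\omega)$. Next, $\widetilde\Delta$ annihilates the difference of the two pull-backs of any class $a$ on $M$. Pulling this relation back to $S^1\times L_0M$ gives $\chi\omega\,\xi(a)=0$. Therefore
\begin{equation}\label{gottlieb}
\omega\,\xi(a)=0
\end{equation}
on all of $LM$, and on $L_0M$ this holds with local coefficients too.

Suppose that $M$ is not a homology sphere, and let $A^+$ be the ideal of classes of positive degree. For dual bases $a_i,a_i^*$ of $A$ we have $\zeta=\sum\pm a_i\,\xi(a_i^*)$. The class $\omega$ is decomposable, so $\zeta\in A^+\cdot H^*(LM)$. It now suffices to show that $A^+\zeta=0$. A homogeneous class $y\in H_*(LM)$ defines a derivation $\xi_y$ of $A$ by
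\[
\langle c\,\xi_y(a),[M]\rangle=\langle c\,\xi(a),y\rangle .
\]
By \eqref{gottlieb} it takes values in $A^+$, so it preserves the powers of $A^+$. Hence $c\,\xi_y$ is nilpotent for $c\in A^+$. But $\langle c\zeta,y\rangle$ is a signed sum of traces of $c\,\xi_y$ on the groups $H^j(M)$, and is therefore zero.

Suppose now that $M$ is a homology sphere with $\pi\ne1$. Then $\zeta=\pm\xi(\omega)$, and we may restrict to $L_0M$. There is a nonzero class $a\in H^j(M;V)$ with $0<j<d$, for some local system $V$ of $R$-vector spaces. Otherwise $H^1(\pi;-)=0$ on $R\pi$-modules, so $\pi$ would be finite and $\widetilde M$ a homology sphere, contradicting $\chi(\widetilde M)=2|\pi|$. By duality, $\omega=ab$ for some $b\in H^{d-j}(M;V^*)$. Applying $\xi$ to $a\omega=b\omega=0$ and using \eqref{gottlieb} gives $a\zeta=b\zeta=0$. Since $\zeta=\pm a\xi(b)\pm b\xi(a)$, the lemma follows.
\end{proof}

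Let $\bar\varphi(\lambda)\in H_\nu(\cW;H^{nd}(T))$ denote the image of $\varphi(\lambda)$ under \eqref{excess}.

\begin{lemma}\label{doubling}
Suppose that $\zeta_1\zeta_2=0$. If $\lambda$ is as in Lemma \ref{generation}, then $\bar\varphi(\lambda)$ is the leading term of a class which acts trivially.
\end{lemma}

\begin{proof}
Let $\lambda$ be obtained from $\rho$ by doubling $e_1$ and $e_2$. Let $K$ be the poset of proper faces of $\rho$, a sphere of dimension $\nu-2$, with supports given by a single block. The classes $\Delta_\sigma(\chi\omega)^{\nu-2-\dim\sigma}$ are compatible on $K$, and capping with $[K]$ gives an element of $E^2$. It survives, since its higher differentials land in cohomological degrees above the dimension of $M^L$. Choose $\kappa\in H_*(K;T)$ with this leading term.

Let $J$ be the category with two objects and two parallel arrows, so that $|J|=S^1$. Define a functor $K\times J^2\to\cW^{(\nu)}$ by doubling $e_i$ whenever it is present and the $i$-th $J$-coordinate is the source object. The two arrows collapse one half or the other. Define supports on $K\times J^2$ by making each new vertex a block, and putting all old vertices in one block. These blocks are unions of regions. Forgetting the new vertices, we pull back $\kappa\times[J]\times[J]$ to a class $\kappa'$. It satisfies
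\[
\kappa'\cdot x=\pm(\kappa\cdot x)\times[S^1\times S^1]
\quad\text{on}\quad
\hocolim_{K\times J^2}Z\simeq(\hocolim_KZ)\times S^1\times S^1 .
\]

Map each support to $M\times M$ by its values on the old block and on the $i$-th new vertex, using the old block twice if that vertex is absent. These maps are compatible. Let $u_i\in H^d(\hocolim N)$ be the pull-back of the diagonal class. Under the equivalence above, the map becomes $(\gamma_i(0),\gamma_i(t_i))$, where $\gamma_i$ is the loop carried by $e_i$. Hence the action of $\kappa'\cap u_1u_2$ on $x$ is the image of $\pm\zeta_1\zeta_2\cap(\kappa\cdot x)=0$.

The leading term of $\kappa'\cap u_1u_2$ is the fundamental class of $K\times J^2$, capped with the classes \eqref{excess} of one-block diagrams. This fundamental class maps to $\pm\partial\lambda\in H_\nu(\cW^{(\nu)})$. Indeed, subdividing $e_1$ and $e_2$ gives a degree one map from $\partial(\rho\times[0,1]^2)$ to the boundary of the cell $\lambda$, and the contributions of opposite sides of the square cancel in $\cW$.
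\end{proof}

\begin{lemma}\label{sphere}
If $M$ is a simply connected homology sphere, then every $\bar\varphi(\lambda)$ is the leading term of a class which acts trivially.
\end{lemma}

\begin{proof}
Here $d\ge4$ and $\chi=2\ne0$ in $R$. A degree one map $M\to S^d$ induces isomorphisms on the homology of based and of free loop spaces. So $H_*(\Omega M)=R[t]$ with $|t|=d-1$, and there is a Wang sequence
\[
H_*(\Omega M)\xrightarrow{\iota_*}H_*(LM)\xrightarrow{\iota_!}H_{*-d}(\Omega M)\xrightarrow{\theta}H_{*-1}(\Omega M),
\qquad \ker\theta=R[t^2];
\]
see \cite{CJY}. Let $\xi$ now denote cap product with the primitive class $\xi(\omega)$. It is a derivation of $R[t]$ with $\xi t=\pm1$, so $\ker\xi=R[t^2]$ as well.

Give $\cW$ the supports with one block. For a $\nu$-cycle $c$, let $\mu_c$ be the action of the class with leading term $c\otimes\Delta$. This class exists as in Lemma \ref{doubling}, and is unique by \eqref{count}.

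We can also run the construction of section \ref{setup} with the base vertices fixed at a point $*\in M$, and with the single point $(*,\dots,*)$ as support. Then $T_\sigma$ has cohomology $R$, in degree $d\dim\sigma$. So each word $\sigma$ is the leading term of a unique class, whose action is a map
\[
\beta_\sigma:R[t]^{\otimes p}\longrightarrow R[t]
\]
of degree $(1-d)\dim\sigma$. We claim that
\begin{gather}
\iota_!\mu_c(x)=\pm\beta_c(\iota_!x),\qquad
\mu_c(x_1,\dots,\iota_*y,\dots,x_p)=\pm\iota_*\beta_c(\iota_!x_1,\dots,y,\dots,\iota_!x_p),\label{s1}\\
\xi\beta_\sigma(y_1,\dots,y_p)=\textstyle\sum_i\pm\beta_\sigma(y_1,\dots,\xi y_i,\dots,y_p),\label{s2}\\
2\beta_{\partial\lambda}(\iota_!x)=\pm\theta\beta_\lambda(\iota_!x).\label{s3}
\end{gather}
Formulas \eqref{s1} hold because, once one vertex is constrained to $*$, the class $\Delta$ becomes the product of the point classes of the other vertices. For \eqref{s2}, note that $\beta_\sigma$ factors through $H_*(Z_\sigma)$. There the class $\xi(\omega)$ of the output is the sum of those of the inputs, and the projection formula applies.

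For \eqref{s3}, take the cone of the map from cochains supported at $(*,\dots,*)\in M^L$ to cochains supported on the diagonal. Its cohomology is spanned by $\Delta$, so $\lambda\otimes\Delta$ is the leading term of a unique class. As in \eqref{s1}, this class acts by $\pm\beta_\lambda\iota_!$, with values in $H_*(LM,\Omega M)\cong H_{*-d}(\Omega M)$. Collapsing an edge sends $\Delta$ to $\chi$ times the point class. So the boundary of our class acts by $\pm2\beta_{\partial\lambda}\iota_!$, which proves \eqref{s3}.

Let $c=\partial\lambda$. If all $y_i$ lie in $R[t^2]=\operatorname{im}\iota_!$, then $\beta_\lambda(y)\in\ker\xi=\ker\theta$ by \eqref{s2}, and so $\beta_c(y)=0$ by \eqref{s3}. If exactly one $y_i$ is an odd power of $t$, then $\beta_c(y)$ has odd degree, since $\nu$ is even. It is killed by $\xi$, by \eqref{s2} and the previous case, so it vanishes too.

By \eqref{s1}, $\mu_c(x)=0$ if some input lies in the image of $\iota_*$, and $\iota_!\mu_c(x)=0$ always. It remains to treat inputs whose degrees all have the form $d+2l(d-1)$. Then $\mu_c(x)$ has degree $1$ modulo $d-1$. In such degrees $H_*(\Omega M)=0$, so $\iota_!$ is injective. Thus $\mu_c=0$.
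\end{proof}

\begin{proof}[Proof of \textup{(ii)} when $\chi\ne0$ in $R$]
The leading term of $\kappa(z)$ is the image of $D_*z\in H_\nu(\cD)$. By Lemmas \ref{generation} and \ref{zeta}--\ref{sphere}, some class in $H_*(\cW;T)$ with the same leading term acts trivially. The difference acts trivially by Lemma \ref{lower}.
\end{proof}

\section{Vanishing theorem for closed string topology (II)}

Let $d>0$ now be the top degree of $H_*(\Omega X)$. We call incoming the $p$ circles which carry the inputs of the operation on cohomology. By its definition in \cite{CM}, the operation is dual to
\[
H_*(B\Gamma(S)\times LX^q)\longrightarrow H_{*+nd}\bigl(\Map(S,X)_{h\Gamma(S)}\bigr)\longrightarrow H_{*+nd}(LX^p).
\]
The first map is integration along the fibre $(\Omega X)^n$, that is, the edge homomorphism from the top row of the Serre spectral sequence.

Suppose that $S$ is cut along a curve which is nonseparating, or which is parallel to one of at least two outgoing circles. The fibre over $LX^q$ is still $(\Omega X)^n$, and \emph{the restriction map between the fibres is zero on $H_{nd}$.} Indeed, in the first case suitable free bases make this map the product of an identity with $(a,b)\mapsto(a,bab^{-1})$. The latter is a map over the first factor which is null-homotopic over $a=1$. In the second case, one coordinate of the map is null-homotopic.

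\begin{proof}[Proof of \textup{(II)}]
If $q\ge2$, cut along a curve parallel to an outgoing circle. This is $\Gamma(S)$-equivariant, and restriction to the boundary factors through the cut surface. By naturality of the edge homomorphism, the operation vanishes in every degree.

Let $q=1$. By Theorem \ref{surjective}, it suffices to show that the operation vanishes over $\cF_\infty$. For $G\in\cF_\infty$, let $K_G\subset S$ be a regular neighborhood of $\partial S$ and the arcs dual to the edges of $\Pi$, together with all complementary discs. It is connected and $\pi_1$-injective. Its fundamental groupoid $\mathcal K_G$ on the boundary base points is the subgroupoid generated by the boundary loops and the arcs. A morphism $G\to G_1$ gives an inclusion $\mathcal K_{G_1}\subset\mathcal K_G$. So restriction to $\partial S$ factors naturally through the functor $G\mapsto\Map(B\mathcal K_G,X)$.

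The fibre of this mapping space over the outgoing $LX$ is $(\Omega X)^{-\chi(K_G)}$. The complement of $K_G$ is nonempty and has no disc components. Thus either $-\chi(K_G)<n$, or $-\chi(K_G)=n$ and the complement contains an annulus, whose core is nonseparating. In both cases the fibre has no homology above degree $nd$, and the map to it from the fibre for $S$ is zero on $H_{nd}$.

Now compare the spectral sequences of the two homotopy colimits, whose $E^2$-terms are $H_*(\cF_\infty\times LX;H_*(\text{fibre}))$. Both vanish above row $nd$, and the map between them is zero on that row. Hence integration along the fibre, followed by restriction, is zero.
\end{proof}

\section{Vanishing theorem for open-closed string topology}

\begin{proof}[Proof of the open-closed case]
Cut off a collar of each boundary circle of $S$ that contains a string. If the circle contains an outgoing string, regard the new circle as an outgoing closed string of the remaining surface $S_0$. Otherwise regard it as an incoming one. Every collar then has an outgoing string, and sewing induces an isomorphism $\Gamma(S_0)\cong\Gamma(S)$.

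By the gluing theorem of \cite{Go}, the operation of a class for $S$ is the composite of its operation for $S_0$ with the operations of the collars. The surface $S_0$ has $q$ outgoing circles, $f$ free circles and no open strings. Such surfaces were treated in section \ref{closed}.
\end{proof}

\section{Computation of an operation of degree $2g+1$}

We prove the Sharpness Theorem, using real coefficients. Let $M=S^d$ with $d\ge3$ odd. Take $q=1$, $f=0$, and $p=2g+2$ inputs numbered $0,\dots,2g+1$. Let $u$ generate $H_{2d-1}(LM)$, and put $x=[\mathrm{pt}]\times u\times\dots\times u$.

Let $\Sigma$ be obtained from $S$ by capping the inputs with discs centered at $z_0,\dots,z_{2g+1}$. The group $\Gamma(S)$ acts on $V=H_1(\Sigma-z_0)$, of dimension $2g+1$, with determinant one. For $i\ge1$, the homology classes of paths from $z_i$ to the outgoing base point form an affine space over $V$. This affine space defines a class $Y_i\in H^1(\Gamma(S);V)$. Put
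\[
\psi=\det(Y_1,\dots,Y_{2g+1})\in H^{2g+1}(\Gamma(S)).
\]

\begin{lemma}\label{psi}
There is a constant $c\ne0$ such that $\langle\omega,\mu(z\otimes x)\rangle=c\,\langle\psi,z\rangle$ for all $z\in H_{2g+1}(\Gamma(S))$.
\end{lemma}

\begin{proof}
Cap $z\cap\tau$ with $\omega$ at the outgoing base point $*$. Then enlarge the supports to $M^L$ and pass to the category of frames. There $H_*(I;T)=H^{-*}(LM^p)$ by Jones' theorem \cite{Jo}, and $E^2$ is the $p$-th tensor power of the Hochschild homology of $\Lambda[\omega]$. The normalized Hochschild complex has zero differential, and $\omega[\omega]$ is dual to a nonzero multiple of $u$. So, up to a nonzero constant, the left side is the value on $z$ of the following cochain. It is supported on frames with one edge on polygon $0$ and two edges $e_i,e_i'$ on each other polygon. There it is the coefficient of $\prod_{l\ne l_0}\omega_l$ in $\tau_0(G)\,\omega_*$, where $l_0$ is the vertex of polygon $0$.

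The diagonal class of $M$ is $\pm(\omega\times1-1\times\omega)$, and the sign in \eqref{excess} is fixed by an orientation of $H_1(G',L)=H_1(S,\partial_{\rm in}S)$. Hence this coefficient is the determinant of the boundary map $H_1(G',L\cup *)\to\mathbb R^{L-l_0}$. Its coordinates are elements of
\[
H^1(S,\partial_{\rm in}S\cup*)\cong H_1(S,\partial_{\rm out}S-*)\cong H_1(S).
\]
The two coordinates from polygon $i$ add up to the class of the $i$-th incoming circle. The quotient of $H_1(S)$ by these classes is $V$, and there the two coordinates become $\pm(\alpha_{e_i'}-\alpha_{e_i})$, where $\alpha_e$ is the arc dual to $e$. So up to an overall sign our cochain is $\det(\alpha_{e_i'}-\alpha_{e_i})_{i\ge1}$. This is the Alexander--Whitney formula for $\psi$.
\end{proof}

\begin{proof}[Proof of the Sharpness Theorem]
A framing of $\Sigma$ maps the ordered configuration space of $z_0,\dots,z_{2g+1}$ in $\Sigma$ to $B\Gamma(S)$. We show that $\psi$ is nonzero on it. The cycle we use is suggested by the computation of B\"odigheimer and Cohen \cite{BC}.

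Write $\Sigma$ as a disc $U$ with $g$ pairs of bands. The $l$-th pair is attached to a small half disc $U_l\subset U$, with which it forms a one-holed torus. Let $U_0\subset U$ be a further disc, disjoint from these. Choose closed forms $a=(a_1,\dots,a_{2g})$ supported in the bands and dual to their core circles. Then $Y_i$ is represented by a form $(a(z_i),\eta(z_0,z_i))$, where $\eta$ is closed for $z_0,z_i\in U_0$ and has period $1$ when $z_i$ goes around $z_0$. The class $\psi$ is represented by the determinant of these rows.

We build a cycle in the unordered configuration space. Chains with disjoint supports in $\Sigma$ are multiplied by juxtaposition, using the shuffle product. For $0\le l\le g$, let $o_l$ be the $1$-cycle of two points making a full turn about each other in $U_l$. For $l\ge1$, let one point run along each core circle of the $l$-th torus, and remove a neighborhood of the single collision. This gives a $2$-chain $t_l$ with $\partial t_l=o_l$.

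For $E\subset\{1,\dots,g\}$, let $U_E$ be the disc obtained from $U$ by removing the $U_l$ with $l\notin E$, $l\ge1$. Choose inductively $(2|E|+1)$-chains $b_E$ of $2|E|+2$ points in $U_E$ with
\[
b_\emptyset=o_0,\qquad \partial b_E=\sum_{l\in E}b_{E-l}\,o_l .
\]
The right side is a cycle because the $o_l$ anticommute. It bounds because braid groups have no real homology above degree one \cite{Ar}. Then $\sum_Eb_E\prod_{l\notin E}t_l$ is a cycle of degree $2g+1$. Let $z$ be its transfer to the ordered configuration space.

If $l\in E$, no point of the corresponding term enters the $l$-th pair of bands, so the determinant vanishes on it. On the remaining term $o_0t_1\cdots t_g$, the determinant vanishes unless $z_0$ is one of the two points in $U_0$, and in that case its integral is $\pm1$. A determinant of $1$-forms is symmetric in its rows, and the period of $\eta$ does not depend on which of the two points is $z_0$. So all these signs agree, and $\langle\psi,z\rangle\ne0$. By Lemma \ref{psi} the operation is nontrivial over $\mathbb R$, and hence over $\mathbb Q$.
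\end{proof}

\end{document}
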